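\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\zb}{{\bar z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Span}{\operatorname{Span}}

\title{\textbf{M\"obius classification of closed Wintgen ideal submanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A submanifold of a space form is Wintgen ideal if the DDVV inequality is an equality at each of its points. We classify the closed ones of dimension at least three, in any codimension and with umbilic points allowed. Apart from round spheres, they are three dimensional and M\"obius equivalent to minimal circle bundles over 2-isotropic holomorphic curves. In $\Sp^5$ these are the Hopf lifts of immersed plane curves. The result holds for $C^3$ immersions and fails for $C^{2,1}$ immersions.
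\end{abstract}

\section{Introduction}

For a submanifold $x:M^m\to\mathbb{Q}^{n}(c)$ of a real space form, the normalized scalar curvature $s$, the mean curvature vector $H$ and the normal scalar curvature $s_N$ satisfy the DDVV inequality
\begin{equation}\label{ddvv}
s\le c+|H|^2-s_N .
\end{equation}
It was conjectured in \cite{DDVV} and proved by Ge and Tang \cite{GT} and by Lu \cite{Lu}. One calls $x$ \emph{Wintgen ideal} if equality holds everywhere. By \cite{GT} this means that at each point the trace-free second fundamental form can be written as
\begin{equation}\label{form}
B=\mu\big(2\omega_1\omega_2\,n_1+(\omega_1^2-\omega_2^2)\,n_2\big)
\end{equation}
with orthonormal covectors $\omega_1,\omega_2$ and orthonormal normal vectors $n_1,n_2$. Where $\mu\neq0$, the plane field $\D=(\ker B)^\perp$ is called the \emph{canonical distribution}. Condition \eqref{form} is conformally invariant \cite{DT}, so we work in $\Sp^n$ and up to M\"obius transformations.

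The basic examples are minimal, and one would like to know when a Wintgen ideal submanifold is M\"obius equivalent to a minimal one. For $M^3\to\Sp^5$, Xie, Li, Ma and Wang gave a local answer in terms of a M\"obius invariant 1-form $\omega$.

\medskip\noindent
{\bf Theorem A (Xie--Li--Ma--Wang \cite{XLMW}):}
\emph{An umbilic-free Wintgen ideal submanifold $M^3\to\Sp^5$ with non-integrable $\D$ is M\"obius equivalent to a minimal submanifold of a space form exactly when $d\omega=0$.}
\medskip

The local theory has since been developed in all dimensions. Codimension two is parametrized in \cite{DT,LMWX}. The division into reducible, minimal and generic submanifolds is carried out in \cite{XLMW2}, and the generic ones with $m\ge4$ are described in \cite{DV}. Locally, minimality is thus a real restriction.

Less is known globally; Dajczer and Vlachos \cite{DV} single out the global classification for $m\geq3$ as a hard problem. The M\"obius homogeneous case is settled in \cite{XLMW3}. Onti, Polymerakis and Vlachos \cite{OPV} construct closed minimal examples with large first Betti number, and observe that all known closed examples, other than surfaces and round spheres, have dimension three. The closest global result is that of Dajczer, Kasioumis, Savas-Halilaj and Vlachos \cite{DKSV}. They show that a complete \emph{minimal} submanifold of $\Sp^n$ with relative nullity at least $m-2$ is totally geodesic unless $m=3$. When $m=3$ and the Omori--Yau principle holds, they describe it by isotropic surfaces.

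In this paper we show that on a closed manifold (compact, without boundary) minimality is automatic. Call a holomorphic immersion $\gamma:\Sigma\to\C P^n$ of a closed connected Riemann surface a \emph{2-isotropic curve} if its local holomorphic lifts satisfy
\[
\ip\gamma\gamma=\ip{\gamma'}{\gamma'}=\ip{\gamma''}{\gamma''}=0
\]
for the complex bilinear product of $\C^{n+1}$. The real parts of the vectors in the line $\gamma(z)$ form a 2-plane $P_z\subset\R^{n+1}$. Put
\[
M_\gamma=\{(z,y): z\in\Sigma,\ y\in P_z\cap\Sp^n\},\qquad x_\gamma(z,y)=y .
\]
Our main result follows. It is proved in Section~5.

\medskip\noindent
{\bf Theorem B:}
\emph{Let $x:M^m\to\Sp^n$, $m\ge3$, be a Wintgen ideal immersion of class $C^3$ of a closed connected manifold, and suppose it is not totally umbilic. Then $m=3$, and $x$ is M\"obius equivalent to a minimal submanifold of $\Sp^n$. More precisely, up to a M\"obius transformation and finite coverings, $x=x_\gamma$ for a 2-isotropic curve $\gamma$ which is not a line. Conversely, every $x_\gamma$ is a closed minimal Wintgen ideal submanifold.}
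\medskip

In particular, a closed Wintgen ideal submanifold of dimension $m\geq4$ is a round sphere. Nothing is assumed about the codimension, the umbilic set, the distribution $\D$ or the form $\omega$. Theorem~A remains the criterion for non-closed submanifolds. In its setting, Theorem~B takes the following form.

\medskip\noindent
{\bf Corollary C:}
\emph{A closed connected Wintgen ideal submanifold $M^3\to\Sp^5$ of class $C^3$ is M\"obius equivalent to a finite covering of the Hopf lift of an immersed holomorphic curve in $\C P^2$. It is umbilic-free if and only if the curve is a conic.}
\medskip

The regularity assumption cannot be lowered to $C^{2,1}$.

\medskip\noindent
{\bf Theorem D:}
\emph{For every $m\ge3$ there is a Wintgen ideal embedding $\Sp^m\to\Sp^{m+2}$ of class $C^{2,1}$ which is not M\"obius equivalent to a minimal submanifold of $\Sp^{m+2}$.}
\medskip

Sections~2 and~3 treat the local structure. Away from the umbilic points, $M$ is foliated by round $(m-2)$-spheres, and its mean curvature spheres form a harmonic map from the leaf space. This picture is due to \cite{XLMW,LMWX} in codimension two and to Ma and Xie \cite{MX} in general; we rederive it in the form we need. The main difficulty is that the leaves might shrink or degenerate as they approach the umbilic set, which does happen in Theorem~D. In Section~4 we rule this out by potential theory on the leaf space. Section~5 finishes the proof with the maximum principle, and Section~6 proves Corollary~C and Theorem~D.

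\section{Mean curvature spheres in M\"obius geometry}

We use the light-cone model in $\R^{n+2}_1$ and extend the Lorentz product complex bilinearly. A complex vector $v$ is \emph{isotropic} if $\ip vv=0$. Let $x:M^m\to\Sp^n$ be a $C^3$ immersion with $m\geq3$, and put
\[
X=(1,x),\qquad g=(1,\vec0).
\]
We use this lift and the induced metric $I$, because the canonical M\"obius lift degenerates at umbilic points. For a normal vector $\nu$ let $\hat\nu=(0,\nu)+\ip H\nu X$. These vectors form a space-like bundle $N$ of rank $n-m$, the \emph{mean curvature sphere}. It is M\"obius invariant, and $x$ is minimal exactly when $g\perp N$.

Let $\Pi:M\to\mathrm{End}(\R^{n+2}_1)$ be the orthogonal projection onto $N$. It is a $C^1$ map, and $d\Pi$ interchanges $N$ and $N^\perp$. Differentiating $\hat\nu$ gives
\begin{equation}\label{dPi}
d\Pi(u)\hat\nu=-dX(B_\nu u)+\ip{\nabla^\perp_uH}{\nu}X,
\end{equation}
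where $B_\nu$ is the trace-free shape operator. The Codazzi equation reads
\begin{equation}\label{cod}
(\nabla_uB)(v,w)-(\nabla_vB)(u,w)=\ip uw\nabla^\perp_vH-\ip vw\nabla^\perp_uH .
\end{equation}

Condition \eqref{form} says that $B$ lies in the closed cone
\[
\mathcal C=\{\re(\theta^2\otimes\nu):\ \theta\text{ an isotropic covector},\ \nu\text{ an isotropic normal vector}\}.
\]
The set $\mathcal C\setminus\{0\}$ is an orbit of $\R_+\times O(m)\times O(n-m)$, so it is a submanifold. If $B\in\mathcal C$ and $v\notin\ker B$, then $B(v,v)\ne0$ and $B(v,\cdot)$ has rank two. Suppose $\dot B$ is tangent to $\mathcal C$ at $B\neq0$ and $a\in\ker B$. Differentiating $B(a,\cdot)=0$ along a curve gives $\dot B(a,\cdot)=-B(\dot a,\cdot)$. Hence
\begin{equation}\label{tangent}
\dot B(a,a)=0,\qquad \dot B(a,\cdot)\ \text{has rank $0$ or $2$}.
\end{equation}

From now on $x$ is Wintgen ideal. Let $M_0=\{B\ne0\}$.

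\begin{lemma}\label{lem-umb}
(1) At every umbilic point, $d\Pi=0$.

(2) The submanifold is $C^\infty$ along $M_0$.
\end{lemma}

\begin{proof}
(1) At an umbilic point, each $T_u=\nabla_uB$ is a limit of multiples of values of $B$. So the $T_u$ form a linear space contained in $\mathcal C$. If $T_u\neq0$, every $T_v$ is tangent to $\mathcal C$ at $T_u$. By \eqref{tangent}, $T_v(a,a)=0$ for $a\in\ker T_u$, and therefore $a\in\ker T_v$. Thus all the $T_v$ have a unit vector $a$ in their kernel.

Taking $u=w=a$ and $v\perp a$ in \eqref{cod} gives $\nabla_v^\perp H=0$. Taking $u=a$ and a unit vector $v=w\perp a$ gives $T_a(v,v)=-\nabla_a^\perp H$. Since $T_a$ is trace-free, $\nabla_a^\perp H=0$. Now use \eqref{dPi}.

(2) Near a point of $M_0$ write the submanifold as a graph. The condition $B\in\mathcal C\setminus\{0\}$ is a smooth second order system for the graph function. At a covector $k\ne0$, the symbol of its linearization is
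\[
\nu\ \longmapsto\ \dot B=\big(k\otimes k-\tfrac1m|k|^2I\big)\,\nu \quad \bmod T_B\mathcal C .
\]
Suppose $\nu\ne0$ is in the kernel, and let $a\in\ker B$ be a unit vector. The map $\dot B(a,\cdot)$ has rank at most one, so it vanishes by \eqref{tangent}. This means $k(a)k=\frac1m|k|^2\ip a\cdot$, which is impossible for $m>1$. So the symbol is injective. The first derivatives of the graph function are $C^2$ solutions of a linear overdetermined elliptic system with $C^1$ coefficients. Interior Schauder regularity and iteration give smoothness.
\end{proof}

\section{Wintgen ideal submanifolds away from umbilic points}

\begin{proposition}\label{prop-str}
On $M_0$ the kernel of $d\Pi$ is $\D^\perp$. The local leaf spaces of $\D^\perp$ carry a conformal structure for which $I|_\D=\lambda^2|dz|^2$, with $\lambda$ a positive function on $M_0$, and
\begin{equation}\label{harm}
[\Pi,\Pi_{z\zb}]=0 .
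\end{equation}
There are nowhere zero isotropic sections $\xi(z)$ of $N_\C$ and $\eta(z)$ of $N^\perp_\C$, with $h=\ip\eta{\bar\eta}>0$, such that
\begin{gather}
\Pi_z=\ip\cdot\xi\,\eta+\ip\cdot\eta\,\xi,\label{Piz}\\
\eta_\zb=-h\bar\xi,\qquad \eta_z=(\log h)_z\,\eta+\zeta,\qquad \zeta_\zb=-h^{-1}\ip\zeta{\bar\zeta}\,\eta .\label{str}
\end{gather}
Here $\zeta\in W_\C$, and $W=(N\oplus\Span\{\re\eta,\im\eta\})^\perp$ is a Lorentzian bundle of rank $m$. Moreover $X\in W$, and
\begin{equation}\label{lambda}
\lambda^2=2h^{-1}|\ip X\zeta|^2,\qquad |B|^2=4\lambda^{-2}h\ip\xi{\bar\xi}.
\end{equation}
\end{proposition}

\begin{proof}
Write $B=\re(\theta^2\otimes\nu_0)$ with $\theta=\omega_1+i\omega_2$, and let $a$ be a unit section of $\D^\perp$. Note that $(\nabla_uB)(a,w)=-B(\nabla_ua,w)$. For $u\in\D$, equation \eqref{cod} applied to $(u,a,a)$ gives
\[
\nabla^\perp_uH=-B(u,\kappa),\qquad \kappa=(\nabla_aa)^{\D}.
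\]
For $u,v\in\D$, equation \eqref{cod} applied to $(u,v,a)$ gives $B(\nabla_ua,v)=B(\nabla_va,u)$. So $\theta(\nabla_ua)=c\,\theta(u)$ on $\D$ for some function $c$. Hence $\sum_{i=1}^2B(\nabla_{e_i}a,e_i)=0$ for an orthonormal basis $e_1,e_2$ of $\D$. Summing \eqref{cod} over the triples $(a,e_i,e_i)$ now gives $\nabla_a^\perp H=0$.

Thus \eqref{dPi} becomes $d\Pi(u)\hat\nu=-\sigma(B_\nu u)$, where $\sigma(v)=dX(v)+\ip v\kappa X$ is an isometric embedding of $\D$ into $N^\perp$. Equivalently,
\[
d\Pi(u)|_N=-\re\big(\theta(u)\,\ip\cdot{\hat\nu_0}\,\sigma(\theta^\sharp)\big).
\]
So $\Pi$ has rank two, with kernel $\D^\perp$, and it immerses the local leaf spaces. The form $\operatorname{tr}(d\Pi\,d\Pi)$ is a positive multiple of $|\theta|^2$ and defines the conformal structure. Choose a coordinate $z$ with $dz\parallel\theta$. We obtain \eqref{Piz} with $\eta\parallel\sigma(\theta^\sharp)$, and also the second formula of \eqref{lambda}.

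Let $\nabla$ be the connection on $N\oplus N^\perp$ obtained by projecting $d$ to the two summands. Since $d$ is flat,
\[
\nabla_\zb(\xi\otimes\eta)=\nabla_z(\bar\xi\otimes\bar\eta).
\]
Contracting the first factor with $\bar\xi$ kills the right side and shows $\nabla_\zb\eta\parallel\eta$. Contracting the second factor with $\bar\eta$ shows $\nabla_\zb\xi\parallel\xi$. Hence the left side is a multiple of $\xi\otimes\eta$ and the right side is a multiple of $\bar\xi\otimes\bar\eta$. Both must vanish, which is \eqref{harm}.

Rescale so that $\nabla_\zb\eta=0$ and $\nabla_\zb\xi=0$. Then \eqref{Piz} gives $\eta_\zb=-h\bar\xi$, $\bar\xi_z=\ip\xi{\bar\xi}\eta$ and $\eta_z\perp N$. Together with $\ip{\eta_z}\eta=0$ and $\ip{\eta_z}{\bar\eta}=h_z$, this gives the second equation of \eqref{str}. The identity $\eta_{z\zb}=\eta_{\zb z}$ shows $\zeta_\zb\parallel\eta$, and the coefficient comes from differentiating $\ip\zeta{\bar\eta}=0$.

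Finally, $X$ is orthogonal to $N$ and to $\sigma(\D)$, so $X\in W$. Differentiating $\ip X\eta=0$ gives $\ip{dX}\eta=-\ip X\zeta\,dz$. Since $|\ip{dX}\eta|^2=\frac h2|\theta|^2$, the first formula of \eqref{lambda} follows.
\end{proof}

If $Y$ is a section of $W_\C$ over the leaf space and $\nabla^W$ is the induced connection, then \eqref{Piz} and \eqref{str} give
\begin{equation}\label{W}
Y_z=\nabla^W_zY-h^{-1}\ip Y\zeta\,\bar\eta,\qquad
Y_\zb=\nabla^W_\zb Y-h^{-1}\ip Y{\bar\zeta}\,\eta .
\end{equation}
The light-like directions of $W(z)$ form a round $(m-2)$-sphere $S_z\subset\Sp^n$, which contains the image of the leaf.

From here to the end of Section~5, $M$ is closed and connected and $M_0\neq\emptyset$. We fix a component $M'$ of $M_0$. The next argument follows the pattern of the classical completeness theorem for nullity foliations \cite{Ferus}.

\begin{proposition}\label{prop-bundle}
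The leaves of $\D^\perp$ in $M'$ are the fibers $\Lambda_z$ of a smooth fiber bundle $\pi:M'\to\Sigma_0$ over a connected conformal surface, possibly non-orientable. Each map $x:\Lambda_z\to S_z$ is a finite covering.
\end{proposition}

\begin{proof}
Up to conjugation and a unimodular factor, the vector $\zeta_0=\zeta/(h\ip\xi{\bar\xi}^{1/2})$ does not depend on the choices made. So it is the same along an entire leaf $\Lambda$. By \eqref{lambda}, $|B|\,|\ip X{\zeta_0}|=\sqrt2$ on $\Lambda$. As $X$ is bounded, $|B|$ has a positive lower bound on $\Lambda$.

Thus $\Lambda$ stays in a compact subset of $M_0$ and is complete. The local isometry $x:\Lambda\to S_z$ is then a covering. It is finite because $x$ has finite fibers, so $\Lambda$ is compact. The holonomy of $\Lambda$ is trivial, because $\Pi$ is constant on leaves and injective on small transversals. Reeb's local stability theorem gives the bundle structure.
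\end{proof}

\section{Extension across the umbilic points}

Let $\|\cdot\|$ be the Hermitian norm on matrices in the standard coordinates. Let $f=\|d\Pi\|$, measured with the metric $I$. This function is continuous on $M$, and by Lemma~\ref{lem-umb} it vanishes exactly at the umbilic points. On $M'$ we have $f=2\|\Pi_z\|/\lambda$. Define continuous functions
\[
\lambda_*(z)=\min_{\Lambda_z}\lambda,\qquad f_*(z)=\max_{\Lambda_z}f=2\|\Pi_z\|/\lambda_* .
\]
The function $f_*$ is globally defined and positive on $\Sigma_0$. The sets $\{f_*\ge\varepsilon\}=\pi(M'\cap\{f\geq\varepsilon\})$ are compact, so
\begin{equation}\label{decay}
f_*\to0\quad\text{at infinity in }\Sigma_0 .
\end{equation}
Write $\Delta=4\partial_z\partial_\zb$. The letter $C$ denotes constants depending only on $n$ and $\max_M\|\Pi\|$.

\begin{lemma}\label{lem-key}
In the sense of distributions, $\Delta\log f_*\ge(1-Cf_*^2)\,\lambda_*^2$ on $\Sigma_0$.
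\end{lemma}

\begin{proof}
Differentiating $\Pi^2=\Pi$ twice and using \eqref{harm}, we get
\begin{equation}\label{harm2}
\Pi_{z\zb}=(1-2\Pi)(\Pi_z\Pi_\zb+\Pi_\zb\Pi_z).
\end{equation}
So $\psi=\Pi_z$ solves a linear equation $\psi_\zb=A\psi$ with $\|A\|^2+\|A_z\|\le C\|\Pi_z\|^2$. Fix a point, and multiply $\psi$ by a constant so that $\|\psi\|=1$ there. Let $\psi^\perp$ be the part of $\psi_z$ orthogonal to $\psi$ for the Hermitian product $(\cdot,\cdot)$. At that point
\begin{align*}
(\log\|\psi\|^2)_{z\zb}&=\|\psi^\perp\|^2+\|A\psi\|^2-|(A\psi,\psi)|^2+2\re(A_z\psi+A\psi^\perp,\psi)\\
&\ge-\|A\|^2-2\|A_z\|.
\end{align*}
Therefore
\begin{equation}\label{bochner}
\Delta\log\|\Pi_z\|\ge-C\|\Pi_z\|^2 .
\end{equation}

Now fix $z_0$, and choose $q\in\Lambda_{z_0}$ with $\lambda(q)=\lambda_*(z_0)$. Put $\phi=\log\lambda$. For the metric $\tilde I=\lambda^{-2}I$, the map $z\circ\pi$ is a Riemannian submersion to the flat plane. By O'Neill's formula \cite{ON}, the sectional curvature of $\D$ for $\tilde I$ satisfies $\tilde K\le0$. Let $K$ be the sectional curvature of $\D$ for $I$, and let $\tilde e_1,\tilde e_2$ be an $\tilde I$-orthonormal basis of $\D$. The conformal change formula gives
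\[
\lambda^2K=\tilde K-\sum_{i=1}^2\widetilde{\mathrm{Hess}}\,\phi(\tilde e_i,\tilde e_i)-\big|(\tilde\nabla\phi)^{\D^\perp}\big|^2
\le-\sum_{i=1}^2\widetilde{\mathrm{Hess}}\,\phi(\tilde e_i,\tilde e_i).
\]
The horizontal $\tilde I$-geodesics from $q$ project to straight lines. They therefore form a local section $\tau$ of $\pi$ with $\Delta(\phi\circ\tau)(z_0)\le-\lambda_*^2K(q)$. By the Gauss equation,
\[
K=1+|H|^2-\tfrac12|B|^2\ge1-Cf^2 .
\]
Combining this with \eqref{bochner}, we see that the smooth function $\log f\circ\tau$ satisfies the asserted inequality at $z_0$. It touches $\log f_*$ from below at $z_0$. So the inequality holds in the barrier sense, and hence in the sense of distributions.
\end{proof}

\begin{proposition}\label{prop-comp}
There is a closed connected conformal surface $\Sigma$ containing $\Sigma_0$ such that $E=\Sigma\setminus\Sigma_0$ is finite and $\Pi$ extends real analytically to $\Sigma$. Near each point of $E$, the sections $\xi,\eta$ of Proposition~\ref{prop-str} can be chosen to extend real analytically, with $\eta$ nowhere zero.
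\end{proposition}

\begin{proof}
\emph{Step 1: $\Sigma_0$ has finite genus.}
Suppose $a_1,\dots,a_k,b_1,\dots,b_k$ are simple closed curves in $\Sigma_0$ with $a_i\cdot b_j=\delta_{ij}$ mod~2. The fibers of $\pi$ are connected, so $a_i$ lifts to a closed curve in $M$. Its intersection number with the closed hypersurface $\pi^{-1}(b_j)$ is $\delta_{ij}$ mod~2. Hence $k\le\dim H_1(M;\mathbb Z_2)$, and $\Sigma_0$ has only finitely many handles and cross-caps.

Outside a compact subsurface, $\Sigma_0$ therefore consists of planar pieces, each attached along one curve. Koebe's theorem embeds each piece conformally in a disc. So $\Sigma_0$ is an open subset of a closed connected conformal surface $\Sigma$.

\smallskip
\emph{Step 2: $E$ is polar and $\Pi$ has finite energy.}
Put $u=\log f_*$ on $\Sigma_0$ and $u=-\infty$ on $E$. By \eqref{decay} and Lemma~\ref{lem-key}, $E$ has an open neighborhood $\Omega$ such that $f_*\le1$ and $\Delta u\ge\frac12\lambda_*^2$ on $\Omega\setminus E$. The functions $\max(u,-j)$ are subharmonic on $\Omega$, and so is their decreasing limit $u$. Since $\Sigma$ is connected, no component of $\Omega$ lies in $E$.

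It follows that $E$ is polar and that $\Delta u$ is a locally finite measure on $\Omega$ (see \cite{Ra}). Since $4\|\Pi_z\|^2\le\lambda_*^2$ on $\Omega\setminus E$, the energy of $\Pi$ is finite.

\smallskip
\emph{Step 3: $\Pi$ extends analytically.}
We use H\'elein's conservation law argument \cite{He}. The map $\Pi$ is bounded and has finite energy, and $E$ has zero capacity. So $\Pi\in W^{1,2}(\Sigma)$, and the equation $d*[\Pi,d\Pi]=0$, which is \eqref{harm}, holds weakly across $E$. On a coordinate disc write $[\Pi,d\Pi]=*dZ$ with $Z\in W^{1,2}$.

Since $d\Pi=[\Pi,[\Pi,d\Pi]]=[\Pi,*dZ]$, the entries of $\Delta\Pi$ are sums of Jacobians of $W^{1,2}$ functions. By Wente's lemma, $\Pi$ is continuous. A continuous $W^{1,2}$ solution of \eqref{harm2} is smooth, and hence real analytic \cite{He,Mo}.

\smallskip
\emph{Step 4: $E$ is finite.}
The operator $\nabla_\zb$ makes $N_\C$ and $N^\perp_\C$ holomorphic bundles over a coordinate disc. The section $\Pi_z\Pi$ of their tensor product is holomorphic, decomposable and not identically zero. It can therefore be written as $\xi\otimes\eta$, where $\xi,\eta$ are holomorphic, $\eta$ is nowhere zero and $\xi$ has isolated zeros. These sections are real analytic, and they are isotropic because $\Sigma_0$ is dense.

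The zeros of the real analytic function $h\geq0$ lie in $E$. A polar set contains no arc, so these zeros are isolated. Near a point where $h>0$ and $\xi\ne0$, formula \eqref{lambda} shows that $\lambda$ is bounded, so $f_*$ has a positive lower bound. By \eqref{decay} such a point is not in $E$. Thus $E$ is discrete, hence finite.
\end{proof}

\begin{theorem}\label{thm-ext}
We have $h>0$ everywhere on $\Sigma$, and
\begin{equation}\label{regular}
\ip Y{\zeta(z)}\ne0\quad\text{for every $z\in\Sigma$ and every light-like }Y\in W(z).
\end{equation}
The map $\pi$ extends to $M$, and $(\pi,x)$ is a finite covering of the sphere bundle $\widehat M=\{(z,y):z\in\Sigma,\ y\in S_z\}$.
\end{theorem}

\begin{proof}
Over $\Sigma_0$, \eqref{regular} follows from \eqref{lambda} and Proposition~\ref{prop-bundle}. Center the coordinate $z$ at a point of $E$, and put $U_\varepsilon=\pi^{-1}(\{0<|z|<\varepsilon\})$ for small $\varepsilon$.

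\smallskip
\emph{Step 1: the leaves do not shrink to a point.}
Suppose $h(0)=0$. Then $\eta(0)$ is a multiple of a real light-like vector. The set $\Gamma=\bigcap_\varepsilon\overline{U_\varepsilon}$ is nonempty, compact and connected. On it $\ip X{\eta(0)}=0$, so $X\parallel\eta(0)$. As $x$ is an immersion, $\Gamma$ is a single point $q$, and $q\notin M'$.

Fix $\varepsilon$. The boundary of $U_\varepsilon$ is $\{q\}\cup\pi^{-1}(\{|z|=\varepsilon\})$. So a small punctured ball $G^*$ about $q$ is contained in $U_\varepsilon$. In turn, $U_{\varepsilon'}\subset G^*$ for small $\varepsilon'$. There is a loop in $U_{\varepsilon'}$ whose projection winds once around $0$. But $G^*$ is simply connected because $m\ge3$. This contradiction shows $h(0)>0$.

In particular $W$, $\zeta$ and $S_z$ extend smoothly to $z=0$, and \eqref{str} and \eqref{W} hold there.

\smallskip
\emph{Step 2: a local equation for the leaves.}
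Let $q\in M$ be a limit of points $q_k\in\Lambda_{z_k}$ with $z_k\to0$. Then $q\notin M'$, $x(q)\in S_0$ and $\Pi(q)=\Pi(0)$. By compactness, every point of $S_0$ equals $x(q)$ for some such $q$.

We first check that $\operatorname{dist}(q,\Lambda_z)\to0$ as $z\to0$. Let $O$ be a small ball about $x(q)$. The component $G$ of $x^{-1}(O)$ containing $q$ is a small neighborhood of $q$. For small $\varepsilon$ the set
\[
\mathcal S=\{(z,y):0<|z|<\varepsilon,\ y\in S_z\cap O\}
\]
is connected, and $(\pi,x)$ is a covering map over it. For large $k$, the component of $(\pi,x)^{-1}(\mathcal S)$ through $q_k$ lies in $G$ and maps onto $\mathcal S$. So $\Lambda_z$ meets $G$ for all small $z\neq0$, as claimed.

Now define
\[
w(y,z)=\ip{X(y)}{\eta(z)}\in\C,\qquad y\in M .
\]
The vector $\eta(0)$ is orthogonal to $N(q)$ and $X(q)$. Hence $\eta(0)=dX(v)+cX(q)$, where $v$ is a nonzero isotropic complex tangent vector. So $d_yw$ has real rank two at $(q,0)$.

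Consequently $q$ has a neighborhood $G'$ in which $Z_z=\{w(\cdot,z)=0\}$ is a connected $(m-2)$-manifold for every small $z$. For small $z\ne0$, the set $\Lambda_z\cap G'$ is nonempty, and it is open and closed in $Z_z$. Therefore
\begin{equation}\label{local}
w(y,z)=0\iff y\in\Lambda_z\qquad(y\in G',\ z\neq0\text{ small}).
\end{equation}

\smallskip
\emph{Step 3: a winding number.}
By \eqref{local}, the real analytic function $w_0=w(q,\cdot)$ has an isolated zero at $0$. Let $j\ge1$ be its order. Put $\chi(z)=\Pi(z)X(q)$, so that $\chi(0)=0$. By \eqref{Piz} and \eqref{str},
\[
\chi_z=\ip\chi\xi\,\eta+w_0\,\xi,\qquad (w_0)_\zb=-h\ip\chi{\bar\xi}.
\]
Gronwall's inequality gives $\chi=O(|z|^{j+1})$, and then $(w_0)_\zb=O(|z|^{j+1})$. So $w_0=c_0z^j+O(|z|^{j+1})$ with $c_0\neq0$. Thus $w_0$ has winding number $j$ on a small circle $|z|=\varepsilon$.

Choose $y\in U_\varepsilon\setminus Z_0$ so close to $q$ that $w(y,\cdot)$ has the same winding number. By \eqref{local}, its only zero inside the circle is $z=\pi(y)$. At this zero, $w_\zb=0$ and $w_z=\ip{X(y)}\zeta\ne0$, so the index is one. Hence $j=1$ and $\ip{X(q)}{\zeta(0)}=c_0\neq0$. This proves \eqref{regular}.

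\smallskip
\emph{Step 4: the covering.}
Since $\pi$ is proper, every boundary point of $M'$ is a point $q$ as in Step~2, for some point of $E$. By Step~3 and the implicit function theorem, the equation $w(y,z)=0$ defines a submersion $z=z(y)$ near $q$. By \eqref{local}, the dense set $\{z(y)\neq0\}$ lies in $M'$, and $z(y)=\pi(y)$ on it.

So $\overline{M'}$ is open as well as closed, and equals $M$. The extended map $(\pi,x):M\to\widehat M$ is an immersion between closed connected $m$-manifolds, hence a finite covering.
\end{proof}

\section{Closed Wintgen ideal submanifolds are minimal}

Consider the subspace $P=\Span\{\re\zeta,\im\zeta\}\subset W$, which does not depend on the choices made. By \eqref{regular}, its orthogonal complement in $W$ contains no light-like vector, and so is definite. This complement has dimension at least $m-2$. At each point of $\Sigma$, exactly one of the following therefore holds:
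\begin{itemize}
\item[(i)] $P$ contains a time-like vector;
\item[(ii)] $m=3$ and $P$ is a space-like plane.
\end{itemize}
Both conditions are open, so the same one holds on all of $\Sigma$.

\begin{lemma}\label{lem-time}
Case (i) does not occur. In particular $m=3$.
\end{lemma}

\begin{proof}
Let $g^W$ be the projection of $g$ to $W$, and put $R=-\ip{g^W}{g^W}$. (The Euclidean radius of $S_z$ is $R^{-1/2}$.) By \eqref{W},
\[
R_z=2h^{-1}\ip g\zeta\ip g{\bar\eta}.
\]
In case (i) we have $\ip g\zeta\ne0$, since two time-like vectors are never orthogonal. So $\ip g\eta=0$ at a maximum point of $R$. At that point \eqref{str} gives $R_{z\zb}=2h^{-1}|\ip g\zeta|^2>0$, a contradiction.
\end{proof}

Thus $W=P\oplus\R t$, where $t$ is a future-pointing unit time-like vector field on $\Sigma$ orthogonal to $P$.

\begin{lemma}\label{lem-space}
The vector $\zeta$ is isotropic, and $t$ is constant.
\end{lemma}

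\begin{proof}
Put $Q=\ip\zeta\zeta$ and $k=\ip\zeta{\bar\zeta}$. Since $P$ is a space-like plane, $k>|Q|$. The quotient $|Q|/k$ is a well-defined function on $\Sigma$. By \eqref{str}, $\nabla^W_\zb\zeta=0$, so $Q$ is holomorphic. Comparing the $W$-components of $\zeta_{z\zb}$ and $\zeta_{\zb z}$ by means of \eqref{W}, we get
\[
\nabla^W_\zb\nabla^W_z\zeta=h^{-1}(Q\bar\zeta-k\zeta).
\]

Suppose $|Q|/k$ has a positive maximum. At a maximum point write $\nabla^W_z\zeta=a\zeta+b\bar\zeta+ct$. The critical point equation $Q_z/(2Q)=k_z/k$ reads $a+bk/Q=a+b\bar Q/k$. Hence $b=0$. It follows that
\[
k_z=ak,\qquad k_{z\zb}=h^{-1}(|Q|^2-k^2)+|a|^2k-|c|^2 .
\]
Therefore
\[
\Big(\log\frac{|Q|}k\Big)_{z\zb}=-(\log k)_{z\zb}=\frac{|c|^2}k+\frac{k^2-|Q|^2}{hk}>0,
\]
which is impossible at a maximum. So $Q\equiv0$.

By \eqref{W}, $t_\zb\in P_\C$. By \eqref{str}, $\ip{t_\zb}\zeta=-\ip t{\zeta_\zb}=0$. Since $\zeta$ is isotropic, $t_\zb=\alpha\zeta$ for some function $\alpha$. Also $\zeta_z$ lies in $W_\C$ by \eqref{W}, and it is orthogonal to $\zeta$. So the real vector $t_{z\zb}=\alpha_z\zeta+\alpha\zeta_z$ lies in $W$ and is orthogonal to $P$. This means
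\[
t_{z\zb}=\ip{t_z}{t_\zb}\,t,\qquad \ip{t_z}{t_\zb}=|\alpha|^2k\ge0 .
\]
The positive function $-\ip tg$ is thus subharmonic on the closed surface $\Sigma$. It is constant, so $\alpha=0$ and $t$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{lem-time}, $m=3$. By Lemma~\ref{lem-space}, after a M\"obius transformation we may assume $t=g$. Then $g\perp N$, so $x$ is minimal in $\Sp^n$.

The vectors $\xi,\eta,\zeta$ now lie in $g^\perp\otimes\C=\C^{n+1}$. Since $\zeta_z$ is orthogonal to $t$ and to $\zeta$, it is a multiple of $\zeta$. Together with \eqref{str} this gives
\[
\bar\zeta_\zb\parallel\bar\zeta,\qquad \bar\zeta_z=-\frac kh\,\bar\eta\neq0,\qquad \bar\eta_z=-h\xi .
\]
So $\gamma=[\bar\zeta]$ is a holomorphic immersion of $\Sigma$, or of its oriented double cover if $\Sigma$ is not orientable. The vectors $\gamma,\gamma',\gamma''$ lie in the totally isotropic space $\Span_\C\{\bar\zeta,\bar\eta,\xi\}$. Hence $\gamma$ is 2-isotropic. It is not a line, because $\xi\not\equiv0$.

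The circle $S_z$ is $P_z\cap\Sp^n$. Thus $M_\gamma$ is $\widehat M$ or a double cover of it. By Theorem~\ref{thm-ext}, $x$ and $x_\gamma$ agree on a common finite covering.

Conversely, let $\gamma$ be 2-isotropic, so that $\Span_\C\{\gamma,\gamma',\gamma''\}$ is totally isotropic. The cone over $x_\gamma$ is parametrized by $\Phi(\varrho,z)=\re(\varrho\,\gamma(z))$, $\varrho\in\C^*$. On a totally isotropic subspace the map $\re$ is a homothety. Hence $\Phi$ is an immersion with Hermitian induced metric, and the covector $dz$ is isotropic.

The second fundamental form of $\Phi$ is $\re(\varrho\,dz^2\otimes\nu)$, where $\nu$ is the normal part of $\gamma''$. Since $\nu-\gamma''\in\Span_\C\{\gamma,\gamma'\}$, the vector $\nu$ is isotropic. As $dz$ vanishes on the radial direction, the second fundamental form of $x_\gamma$ has the same form. So $x_\gamma$ is minimal and Wintgen ideal. Its umbilic points form the fibers over the inflection points of $\gamma$.
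\end{proof}

\begin{remark}
Let $m=3$ and $n=5$. In the notation of \cite[Section~4]{XLMW}, $\zeta$ is a multiple of $\hat FY+\hat Y-(G/L-iL)\eta_3$, and $t$ is a multiple of $\hat FY-\hat Y$. So case (ii) is the condition $\hat F>0$, the isotropy of $\zeta$ gives $G=0$, and the constancy of $t$ gives $d\omega=0$. Thus the hypotheses of Theorem~A, and those of the characterization of Hopf lifts in \cite[Theorem~5.2]{XLMW}, all follow from closedness away from the umbilic points.
\end{remark}

\section{Hopf lifts and a sharpness example}

\begin{proof}[Proof of Corollary C]
A round sphere is M\"obius equivalent to the Hopf lift of a line. Otherwise let $\gamma:\Sigma\to\C P^5$ be the curve given by Theorem~B. At a generic point, $V=\Span_\C\{\gamma,\gamma',\gamma''\}$ is a maximal isotropic subspace of $\C^6$. Differentiating the isotropy relations shows $\gamma'''\perp V$. So $\gamma'''\in V$, and $V$ is constant.

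The homothety $\re:V\to\R^6$ defines an orthogonal complex structure on $\R^6$, for which the planes $P_z$ are complex lines. Hence $x_\gamma$ is the Hopf lift of $\gamma:\Sigma\to P(V)=\C P^2$. The base of $\widehat M$ is orientable: otherwise the deck transformation of its oriented cover would carry $\gamma$ to $\bar\gamma$, whereas $V\cap\bar V=0$. So $M$ covers $M_\gamma$ itself.

By the Pl\"ucker formula, an immersed plane curve of degree $d\geq2$ and genus $p$ has $3d+6p-6$ inflection points, counted with multiplicity. This number vanishes exactly for conics.
\end{proof}

The next example is of the rotational type studied in \cite{LMW}, continued up to its axis. We verify it directly, using the description of codimension two submanifolds by isotropic curves in \cite{LMWX}.

\begin{example}\label{ex}
For $z\in\C$ put $s=|z|^2$ and
\[
T=1+s+9s^2+s^3,\qquad \delta=1-s-9s^2+s^3 .
\]
On $[0,1]$ we have $\delta'<0$, and $\delta$ has a single zero $s_0\in(0,1)$. For $s\le s_0$ and $\Theta\in\Sp^{m-2}$ define
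\[
Y(z,\Theta)=\big(T,\ 2z(1+3s^2),\ 2z^2(3-s),\ \delta\,\Theta\big)\in\R\oplus\C\oplus\C\oplus\R^{m-1}=\R^{m+4}_1 .
\]
This vector is light-like, so $Y=T\,(1,x)$ for a map $x$ into $\Sp^{m+2}$.
\end{example}

\begin{proof}[Proof of Theorem D]
Define a holomorphic curve $\ell(z)\in\C^{m+4}$ by
\[
\ip{(y_0,y_1,y_2,y')}{\ell(z)}=y_2-6zy_1+6z^2y_0-2z^3\bar y_1-3z^4\bar y_2
\]
for real vectors $(y_0,y_1,y_2,y')\in\R\oplus\C\oplus\C\oplus\R^{m-1}$. Substitution gives
\[
\ip\ell\ell=\ip{\ell'}{\ell'}=0,\qquad \ip Y\ell=\ip Y{\ell'}=0,\qquad \ip Y{\ell''}=12\delta .
\]
Consequently
\[
\ip{dY}\ell=0,\qquad\ip{dY}{\ell'}=-12\delta\,dz,\qquad \ip{d^2Y}\ell=12\delta\,dz^2 .
\]

Suppose $\delta>0$. The second identity shows that $x$ is an immersion. By the first, $\ell=(0,\nu)+cX$ with $\nu$ an isotropic normal vector. Here $\nu\ne0$, since $\ell$ has no $\R^{m-1}$-component while $X$ does. So $\nu,\bar\nu$ span the complexified normal plane.

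Modulo $X$, the normal part of $\ell'$ is orthogonal to $\nu$, hence a multiple of $\nu$. The tangential part of $\ell'$ is therefore isotropic, and by the second identity so is $dz$. The third identity now says that $\ip B\nu$ is a nonzero multiple of $dz^2$. Thus $x$ is Wintgen ideal and umbilic-free where $\delta>0$, and the leaves of $\D^\perp$ are the spheres $\{z\}\times\Sp^{m-2}$.

The function $r=\delta/T$ decreases from $1$ to $0$ on $[0,s_0]$, with nonzero derivative. Near $r=0$, with $\varphi=\arg z$, we can write
\[
x=\big(a(r)e^{i\varphi},\ b(r)e^{2i\varphi},\ r\Theta\big),
\]
where $a,b$ are positive and real analytic in $r$. They satisfy
\[
a^2+b^2=1-r^2,\qquad \frac d{ds}\log\frac ba=\frac{3\delta}{2s(3-s)(1+3s^2)} .
\]
Hence $a'(0)=b'(0)=0$. So $a(|y|)$ and $b(|y|)$ are $C^{2,1}$ functions of $y=r\Theta\in\R^{m-1}$, and $x$ is a $C^{2,1}$ immersion in the coordinates $(\varphi,y)$.

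The point $x$ determines $r$, then $z$, and also $\Theta$ when $r>0$. So $x$ embeds the join $\Sp^1*\Sp^{m-2}=\Sp^m$. Since $\mathcal C$ is closed, $x$ is Wintgen ideal along $r=0$ as well.

If $x$ were M\"obius equivalent to a minimal submanifold of $\Sp^{m+2}$, it would be real analytic. Theorem~B would then apply, and the leaves of $\D^\perp$ would be the images of great circles under one M\"obius transformation. But here the leaves shrink to points as $r\to0$.
\end{proof}

\begin{remark}
Closedness cannot be weakened to completeness in Theorem~B. By Forstneri\v{c} \cite{Fo}, a bounded region of $\mathbb H^4$ contains a complete superminimal disc which is not totally geodesic. The rotational submanifold over it \cite{LMW} is Wintgen ideal, not totally umbilic, and complete in $\Sp^{m+2}$, for every $m\ge3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DKSV} M. Dajczer, Th. Kasioumis, A. Savas-Halilaj, Th. Vlachos, \emph{Complete minimal submanifolds with nullity in Euclidean spheres}, Comment. Math. Helv. 93 (2018); arXiv:1704.06401.

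\bibitem{DT} M. Dajczer, R. Tojeiro, \emph{Submanifolds of codimension two attaining equality in an extrinsic inequality}, Math. Proc. Cambridge Philos. Soc. 146 (2009), 461--474.

\bibitem{DV} M. Dajczer, Th. Vlachos, \emph{Local Wintgen ideal submanifolds}, arXiv:2505.00314.

\bibitem{DDVV} P. J. De Smet, F. Dillen, L. Verstraelen, L. Vrancken, \emph{A pointwise inequality in submanifold theory}, Arch. Math. (Brno) 35 (1999), 115--128.

\bibitem{Ferus} D. Ferus, \emph{On the completeness of nullity foliations}, Michigan Math. J. 18 (1971), 61--64.

\bibitem{Fo} F. Forstneri\v{c}, \emph{The Calabi--Yau property of superminimal surfaces in self-dual Einstein four-manifolds}, J. Geom. Anal. 31 (2021).

\bibitem{GT} J. Ge, Z. Tang, \emph{A proof of the DDVV conjecture and its equality case}, Pacific J. Math. 237 (2008), 87--95.

\bibitem{He} F. H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge Univ. Press, 2002.

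\bibitem{LMW} T. Li, X. Ma, C. Wang, \emph{Wintgen ideal submanifolds with a low-dimensional integrable distribution}, Front. Math. China 10 (2015); arXiv:1301.4742.

\bibitem{LMWX} T. Li, X. Ma, C. Wang, Z. Xie, \emph{Wintgen ideal submanifolds of codimension two, complex curves, and M\"obius geometry}, Tohoku Math. J. 68 (2016), 621--638.

\bibitem{Lu} Z. Lu, \emph{Normal scalar curvature conjecture and its applications}, J. Funct. Anal. 261 (2011), 1284--1308.

\bibitem{MX} X. Ma, Z. Xie, \emph{The M\"obius geometry of Wintgen ideal submanifolds}, in: Real and Complex Submanifolds, Springer, 2014, 411--425.

\bibitem{Mo} C. B. Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem{ON} B. O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. 13 (1966), 459--469.

\bibitem{OPV} C.-R. Onti, K. Polymerakis, Th. Vlachos, \emph{Partial scalar curvatures and topological obstructions for submanifolds}, arXiv:2406.11692.

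\bibitem{Ra} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge Univ. Press, 1995.

\bibitem{XLMW} Z. Xie, T. Li, X. Ma, C. Wang, \emph{M\"obius geometry of three dimensional Wintgen ideal submanifolds in $\Sp^5$}, arXiv:1402.3440.

\bibitem{XLMW2} Z. Xie, T. Li, X. Ma, C. Wang, \emph{Wintgen ideal submanifolds: reduction theorems and a coarse classification}, Ann. Global Anal. Geom. 53 (2018), 377--403.

\bibitem{XLMW3} Z. Xie, T. Li, X. Ma, C. Wang, \emph{Wintgen ideal submanifolds: new examples, frame sequence and M\"obius homogeneous classification}, Adv. Math. 381 (2021).

\end{thebibliography}
\end{document}
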